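\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newcommand{\RR}{\mathop{}\!\mathrm{RR^*}}
\newcommand{\RA}{\mathop{}\!\mathrm{R}}
\newcommand{\pal}{\mathop{}\!\mathrm{pal}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title{Rainbow Ramsey problems for induced subposets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rainbow Ramsey number $\RR(P,Q)$ is the least $n$ such that every coloring of $2^{[n]}$ admits a monochromatic induced copy of the poset $P$ or a rainbow induced copy of the poset $Q$. Coloring by blocks of $e^*(P)$ consecutive layers gives $\RR(P,Q)\ge e^*(P)(|Q|-1)+f(Q)$, where $f(Q)\in\{0,1,2\}$. Chang, Gerbner, Li, Methuku, Nagy, Patk\'os, and Vizer asked for which uniformly induced Lubell-bounded posets $P$ this is an equality for every $Q$.

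We show that there is no such $P$, and that the bound can be exceeded by $(1-o(1))|Q|$. Using poset rainbow forcing, we prove that the excess is at most $|Q|$ if $P$ is a chain, so in that case our construction is asymptotically best possible. For every uniformly induced Lubell-bounded $P$, we bound the excess by a polynomial of $|Q|$ that does not depend on $P$.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey-type theorems say that every coloring of a large structure contains a given small structure colored in a simple way. If the number of colors is unrestricted, then one cannot insist on a monochromatic copy, and it is natural to accept a \textit{rainbow} copy, one whose elements all have different colors, as a second outcome. We study this setting in the Boolean lattice $B_n=(2^{[n]},\subseteq)$, where $[n]=\{1,2,\dots,n\}$. The \textit{layers} of $B_n$ are the families $\binom{[n]}{i}$ of all sets of a given size. A \textit{copy} of a poset $P$ always means an induced (also called strong) copy, that is, a subposet isomorphic to $P$. A family with no copy of $P$ is \textit{$P$-free}. We write $C_k$ and $A_k$ for the chain and the antichain on $k$ elements.

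Ramsey numbers of posets in $B_n$ were introduced by Axenovich and Walzer \cite{AW} and by Cox and Stolee \cite{CS}: $\RA^*_r(P)$ is the least $n$ for which every $r$-coloring of $B_n$ has a monochromatic copy of $P$. The \textit{rainbow Ramsey number} $\RR(P,Q)$, studied in \cite{CGL,CCLL,KMOWY}, is the least $n$ for which every coloring of $B_n$, with any number of colors, has a monochromatic copy of $P$ or a rainbow copy of $Q$.

Two parameters from the forbidden subposet problem enter the known bounds. The first, $e^*(P)$, is the largest $e$ such that any $e$ consecutive layers of any $B_n$ form a $P$-free family. The second, $\lambda^*(P)$, is the supremum of the \textit{Lubell-mass} $\sum_{F\in\cF}\binom{n}{|F|}^{-1}$ over all $n$ and all $P$-free families $\cF\subseteq 2^{[n]}$. It is finite by a theorem of M\'eroueh \cite{Me}, and clearly $e^*(P)\le\lambda^*(P)$. If equality holds, then $P$ is called \textit{uniformly induced Lubell-bounded}. All chains and infinitely many generalized diamonds \cite{P15} have this property, and for such posets $\RA^*_r(P)=re^*(P)$.

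Let $f(Q)$ be $0$, $1$ or $2$ according to whether $Q$ has both, exactly one, or neither of a smallest and a largest element. One can give each block of $e^*(P)$ consecutive layers its own color, and treat $\emptyset$ or $[n]$ separately when it cannot belong to a copy of $Q$. This yields the following bound.

\begin{prop}[Chang, Gerbner, Li, Methuku, Nagy, Patk\'os, Vizer \cite{CGL}]\label{basic}
For all posets $P,Q$ with $e^*(P)\ge1$, we have $\RR(P,Q)\ge e^*(P)(|Q|-1)+f(Q)$.
\end{prop}

For weak (not necessarily induced) copies and uniformly Lubell-bounded $P$, it is shown in \cite{CGL} that coloring by blocks of layers is optimal for every $Q$. This led to the next question, which was recently restated by Katona, Mao, Ozeki, Wang, and Yang \cite[Question 1]{KMOWY}.

\begin{prob}[\cite{CGL}]\label{question}
Determine the uniformly induced Lubell-bounded posets $P$ that satisfy
\begin{equation}\label{formula}
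\RR(P,Q)=e^*(P)(|Q|-1)+f(Q)
\end{equation}
for every poset $Q$.
\end{prob}

It is known from \cite{CGL} that $C_2$ is not such a poset, as (\ref{formula}) fails for large antichains $Q$. (For $C_1$ it fails trivially.) For all other uniformly induced Lubell-bounded $P$, equality (\ref{formula}) has been proved when $Q$ is a chain or $A_3$ \cite{CGL}, and when $Q$ is the three-element fork \cite{KMOWY}. Further exact values for antichains, chains, and Boolean lattices were found by Chen, Cheng, Li, and Liu \cite{CCLL}.

Our first result settles Problem \ref{question}. The \textit{standard example} $S_m$ has elements $a_1,\dots,a_m,b_1,\dots,b_m$, and its only relations are $a_x<b_y$ for $x\neq y$.

\begin{thm}\label{lower}
Let $P$ be a poset with $e=e^*(P)\ge1$.
\begin{enumerate}[(i)]
\item For every $m\ge3$, we have $\RR(P,S_m)\ge e(|S_m|-1)+m-3e-1$. In particular, (\ref{formula}) fails for $Q=S_{3e+4}$, and no poset $P$ has the property in Problem \ref{question}.
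\item For every $k$, there is a poset $Q$ on $k$ elements with $\RR(P,Q)\ge e(k-1)+k-7\sqrt{ek}$.
\end{enumerate}
\end{thm}

To find out how far the truth can be from (\ref{formula}), we use a notion that Patk\'os \cite{P} introduced for rainbow Tur\'an problems. A poset $R$ \textit{rainbow forces} $Q$ if it contains a rainbow copy of $Q$ whenever it is colored so that comparable elements get different colors. In these terms, $\RR(C_2,Q)$ is the least $n$ such that $B_n$ rainbow forces $Q$. Patk\'os showed that every tree poset on $k$ elements is rainbow forced by a tree poset of height only $k$. His proof pays for the height spent in a greedy embedding with colors that have already been used, since such a color cannot occur again on the same chain. We apply this accounting to arbitrary posets and obtain the following bound. Here $\dim_2(Q)$ is the least $d$ such that $B_d$ contains a copy of $Q$, and $\ell(Q)$ is the smallest size of a maximal chain of $Q$.

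\begin{thm}\label{chains}
For every $e\ge1$ and every poset $Q$, we have
\[
\RR(C_{e+1},Q)\le e(|Q|-1)+\dim_2(Q)-\ell(Q)+1.
\]
\end{thm}

Thus for chains the right coefficient of $|Q|$ in the worst case is $e+1$ instead of $e$, while (\ref{formula}) remains true for a large class of posets $Q$.

\begin{cor}\label{sharp}
Let $e\ge1$.
\begin{enumerate}[(i)]
\item For every $k$, we have $e(k-1)+k-7\sqrt{ek}\le\max_{|Q|=k}\RR(C_{e+1},Q)\le e(k-1)+k$.
\item If $Q$ is a distributive lattice, then $\RR(C_{e+1},Q)=e(|Q|-1)$.
\end{enumerate}
\end{cor}

If $P$ is not a chain, then a color class may contain arbitrarily long chains, and upper bounds are harder to obtain. For antichains, $\RR(P,A_k)\le(k-1)\lambda^*(P)+\dim_2(A_k)$ was proved in \cite{CGL}. For posets $Q$ of larger height, the known general bounds lose a multiplicative factor. For example, $\RR(B_n,B_m)\le m\RA^*_{2^m-1}(B_n)+m$ is shown in \cite{KMOWY}, which gives $\RR(B_n,B_m)\le m(2^m-1)\lambda^*(B_n)+m$. Our last result has the coefficient $|Q|-1$ for every $Q$.

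\begin{thm}\label{general}
Let $P$ and $Q$ be posets with $|Q|=k$. If $\cF\subseteq2^{[n]}$ has Lubell-mass greater than $(k-1)\lambda^*(P)+400k^8$, then every coloring of $\cF$ admits a monochromatic copy of $P$ or a rainbow copy of $Q$. Consequently,
\[
\RR(P,Q)\le(k-1)\lambda^*(P)+400k^8.
\]
\end{thm}

So for uniformly induced Lubell-bounded $P$, the two sides of (\ref{formula}) differ by at most $400|Q|^8$. In particular, (\ref{formula}) is asymptotically correct for every fixed $Q$ as $e^*(P)$ grows.

\begin{rem}
Several ingredients of the proofs have earlier sources. Lemmas \ref{product} and \ref{blowup} adapt the two forcing arguments of \cite{P}, the tree embedding and the blow-up. Keeping some coordinates for the shape of $Q$ and climbing along the others goes back to the blob lemma of \cite{AW}; see also \cite{GMT}. That $S_m$ does not fit into few consecutive layers is known, see Lu and Milans \cite{LM}, and the observation that a rainbow copy of a complete bipartite poset must skip a layer appears in \cite{P}. In the proof of Theorem \ref{general}, colors are removed one at a time as in \cite{CGL}. The scheme of passing to nested intervals after discarding atypical sets follows \cite{LM,Me}, with the exchange argument of Lemma \ref{marked} in place of the pivot lemmas of those papers.
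\end{rem}

The paper has three further sections. Section 2 gives two conditions that force a rainbow copy and one obstruction. In Section 3, we deduce Theorems \ref{lower} and \ref{chains} and prove Theorem \ref{general}. Section 4 lists what remains open.

\medskip

\textbf{Notation and terminology.} Colorings are denoted by $c$. For sets $A\subseteq B$, we write $[A,B]=\{F:A\subseteq F\subseteq B\}$. The product of two posets is ordered coordinatewise. A \textit{linear extension} of $Q$ is an enumeration $q_1,\dots,q_k$ of its elements in which $q_i<q_j$ implies $i<j$. The map $q\mapsto\{p:p\leqslant q\}$ shows that $\dim_2(Q)\le|Q|$.

\section{Results on poset rainbow forcing}

We start with a forcing poset that is short and works for every $Q$.

\begin{lem}\label{product}
Let $Q$ be a poset on $k$ elements, let $e\ge1$, and put $N=e(k-1)-\ell(Q)+1$. If $Q\times\{0,1,\dots,N\}$ is colored without a monochromatic $C_{e+1}$, then it contains a rainbow copy of $Q$.
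\end{lem}

\begin{proof}
We go through the elements $q$ of $Q$ in the order of a linear extension and choose an image $(q,t(q))$ for each. Call a color \textit{old} if it is the color of an image that has already been chosen. Put $s(q)=\max\{t(p):p<q\}$, with $s(q)=0$ if $q$ is minimal. Let $t(q)$ be the least $t$ with $s(q)\le t\le N$ for which the color of $(q,t)$ is not old. If this is possible for every $q$, then $t$ is order preserving, so $(p,t(p))\leqslant(q,t(q))$ holds exactly when $p\leqslant q$, and the images form a rainbow copy of $Q$.

Suppose that the procedure fails at $q$. As $t$ is order preserving where it is defined, if $q$ is not minimal, then it covers an element $p$ with $t(p)=s(q)$. Repeating this step, we find a chain $p_1<\dots<p_r<p_{r+1}=q$ with $r\ge0$ such that $p_1$ is minimal, and $p_{i+1}$ covers $p_i$ and $s(p_{i+1})=t(p_i)$ for all $i\le r$. The elements
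\[
(p_i,t)\quad(1\le i\le r,\ s(p_i)\le t\le t(p_i))\qquad\text{and}\qquad(q,t)\quad(s(q)\le t\le N)
\]
form a chain of size $N+1+r$. Each of them was either chosen or rejected, so all of them have old colors at the time of the failure.

Extend $p_1,\dots,p_{r+1}$ to a maximal chain of $Q$ by adding $u$ elements above $q$. Then $r+1+u\ge\ell(Q)$. Neither $q$ nor these $u$ elements have an image yet, so there are at most $k-1-u$ old colors. Each color occurs at most $e$ times on a chain, and therefore
\[
N+1+r\le e(k-1-u)\le e(k-1)-u.
\]
This gives $N\le e(k-1)-\ell(Q)$, a contradiction.
\end{proof}

\begin{rem}
The case $e=1$ shows that $Q\times C_{|Q|}$ rainbow forces $Q$. This poset has height less than $2|Q|$. The blow-up used for general posets in \cite{P} can have height quadratic in $|Q|$, for instance when $Q$ consists of two incomparable chains of equal size.
\end{rem}

In the next lemma, every element of $Q$ is blown up to an interval of $B_n$. Fix a linear extension $q_1,\dots,q_k$ of $Q$. For a $k$-tuple $x=(x_1,\dots,x_k)$ of distinct elements of $[n]$, write
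\[
T_j(x)=\{x_i:q_i\leqslant q_j\}.
\]

\begin{lem}\label{blowup}
Let $\cF\subseteq2^{[n]}$ be a colored family, let $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_k\subseteq[n]$, and let $x$ be a $k$-tuple of distinct elements of $[n]\setminus Y_k$. Put $\cI_j=[Y_{j-1}\cup T_j(x),Y_j\cup T_j(x)]$. Suppose there are distinct colors $\gamma_1,\dots,\gamma_k$ such that, for every $j$, the family $\cF\cap\cI_j$ contains a set of color $\gamma_j$ or sets of $k$ different colors. Then $\cF$ contains a rainbow copy of $Q$.
\end{lem}

\begin{proof}
Any choice of sets $F_j\in\cI_j$ is a copy of $Q$. Indeed, if $q_i<q_j$, then $i<j$ and $F_i\subseteq Y_i\cup T_i(x)\subseteq Y_{j-1}\cup T_j(x)\subseteq F_j$. Conversely, if $F_i\subseteq F_j$, then $x_i\in F_j$, so $x_i\in T_j(x)$ and $q_i\leqslant q_j$.

Choose $F_j\in\cF\cap\cI_j$ of color $\gamma_j$ for all $j$ for which this is possible. Each of the remaining families $\cF\cap\cI_j$ has $k$ colors, so we can choose from them one by one, always avoiding the at most $k-1$ colors used before.
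\end{proof}

We turn to posets that are hard to force. They are obtained by stacking standard examples.

\begin{cons}\label{stack}
Let $m\ge3$, $h\ge2$ and $k\ge mh$. The poset $S(m,h,k)$ has elements $a^i_x$ for $i\in[h]$, $x\in[m]$, where $a^i_x<a^j_y$ if and only if either $j\ge i+2$, or $j=i+1$ and $x\neq y$. It also has a chain of $k-mh$ further elements, each of which is larger than all the $a^i_x$. In particular, $S(m,2,2m)=S_m$.
\end{cons}

\begin{lem}\label{gaps}
For every copy $\cG$ of $S(m,h,k)$ in $B_n$, there are pairwise disjoint sets $J_1,\dots,J_{h-1}\subseteq\{0,1,\dots,n\}$, each consisting of $m-3$ consecutive integers, such that for every $i$ at most one member of $\cG$ has its size in $J_i$.
\end{lem}

\begin{proof}
Let $F^i_x\in\cG$ be the image of $a^i_x$, and call $F^i_1,\dots,F^i_m$ the $i$th row. Let $\alpha_i$ be the second largest size in the $i$th row, counted with multiplicity.

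Fix $i<h$. For every $w\in[m]$, pick $z_w\in F^i_w\setminus F^{i+1}_w$. If $x\neq w$, then $z_w\notin F^i_x$, because $F^i_x\subseteq F^{i+1}_w$. In particular, the elements $z_w$ are distinct. If $y\neq w$, then $z_w\in F^i_w\subseteq F^{i+1}_y$. So for $x\neq y$, the set $F^{i+1}_y\setminus F^i_x$ contains all $z_w$ with $w\neq x,y$, and $|F^{i+1}_y|\ge|F^i_x|+m-2$. One of the two largest sets of the $i$th row has index different from $y$, and hence
\begin{equation}\label{jump}
|F^{i+1}_y|\ge\alpha_i+m-2\qquad\text{for all }y\in[m].
\end{equation}

Put $J_i=\{\alpha_i+1,\dots,\alpha_i+m-3\}$. By (\ref{jump}), these sets lie in $\{0,1,\dots,n\}$ and are pairwise disjoint. Every member of a later row or of the top chain contains a member of row $i+1$, so it has size at least $\alpha_i+m-2$. Every member of an earlier row is contained in at least $m-1\ge2$ members of row $i$, so it has size at most $\alpha_i$. Finally, at most one member of row $i$ has size greater than $\alpha_i$.
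\end{proof}

\section{Results on $\RR(P,Q)$}

\subsection{Standard examples and chains} The results of this subsection follow quickly from Lemmas \ref{gaps} and \ref{product}.

\begin{proof}[Proof of Theorem \ref{lower}]
We first show that
\begin{equation}\label{stackbound}
\RR(P,S(m,h,k))\ge e(k-1)+(h-1)(m-3e-1).
\end{equation}
Color $B_n$ by $c(F)=\lfloor|F|/e\rfloor$. By the definition of $e^*(P)$, there is no monochromatic copy of $P$. The number of colors is $b=\lceil(n+1)/e\rceil$, so $eb\le n+e$.

Suppose $\cG$ is a rainbow copy of $S(m,h,k)$, and let $J_1,\dots,J_{h-1}$ be given by Lemma \ref{gaps}. Apart from at most $e-1$ integers at each end, $J_i$ is a union of complete blocks $\{je,\dots,je+e-1\}$. So at least $(m-2e-1)/e$ colors occur only on sets whose size is in $J_i$, and at most one of these colors occurs in $\cG$. As the $J_i$ are disjoint and $\cG$ has $k$ colors, we obtain
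\[
b\ge k+(h-1)\frac{m-3e-1}{e}.
\]
Thus $n\ge eb-e\ge e(k-1)+(h-1)(m-3e-1)$, which proves (\ref{stackbound}).

The inequality in (i) is the case $h=2$, $k=2m$. For $m=3e+4$, it gives $\RR(P,S_m)\ge e(|S_m|-1)+3$, whereas $f(S_m)=2$. If $P$ is uniformly induced Lubell-bounded and $|P|\ge2$, then $e^*(P)=\lambda^*(P)\ge1$, as $\{\emptyset\}$ is $P$-free. So (\ref{formula}) fails for $P$ and $Q=S_{3e+4}$. The only poset left is $C_1$, for which $\RR(C_1,A_2)=0<f(A_2)$.

For $k\le49e$, part (ii) follows from Proposition \ref{basic}. For $k>49e$, let $m=\lceil\sqrt{ek}\rceil$ and $h=\lfloor k/m\rfloor$, so that $m\ge3$ and $h\ge2$. We have $(h-1)m\ge k-2m+1\ge k-2\sqrt{ek}-1$ and $(h-1)(3e+1)\le4ek/m\le4\sqrt{ek}$. So the last term of (\ref{stackbound}) is at least $k-7\sqrt{ek}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
Let $d=\dim_2(Q)$, let $\varphi$ be an isomorphism from $Q$ onto a subposet of $B_d$, and let $N$ be as in Lemma \ref{product}. The map $(q,t)\mapsto\varphi(q)\cup\{d+1,\dots,d+t\}$ gives a copy of $Q\times\{0,1,\dots,N\}$ in $B_{d+N}$. By Lemma \ref{product}, every coloring of this copy admits a monochromatic $C_{e+1}$ or a rainbow $Q$.
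\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Part (i) follows from Theorem \ref{lower} (ii) and Theorem \ref{chains}, because $e^*(C_{e+1})=e$, $\dim_2(Q)\le|Q|$ and $\ell(Q)\ge1$. By Birkhoff's representation theorem, a finite distributive lattice $Q$ is isomorphic to the lattice of all downsets of some poset, say on $d$ elements. Then $\dim_2(Q)\le d$ and $\ell(Q)=d+1$, so (ii) follows from Theorem \ref{chains} and Proposition \ref{basic}.
\end{proof}

\subsection{Arbitrary posets} This subsection contains the proof of Theorem \ref{general}. Our aim is to find sets $Y_0\subseteq\dots\subseteq Y_k$ to which Lemma \ref{blowup} applies for some tuple $x$.

A \textit{random chain} in $2^V$ consists of the initial segments of a uniformly random ordering of the finite set $V$. The Lubell-mass $\lambda(\cF)$ of $\cF\subseteq2^V$ is the expected number of members of $\cF$ on a random chain. For $Y\subseteq V$, let $\cF/Y=\{F\setminus Y:Y\subseteq F\in\cF\}$. We regard this as a subfamily of $2^{V\setminus Y}$, with colors inherited from $\cF$. Given that a random chain passes through $Y$, and given its part below $Y$, the expected number of members of $\cF$ on it that contain $Y$ is $\lambda(\cF/Y)$. Conditioning on the smallest member of $\cF$ on the chain gives the following well-known fact.

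\begin{lem}[see \cite{GL,LM}]\label{first}
If $\lambda(\cF)>0$, then there exists $Y\in\cF$ with $\lambda(\cF/Y)\ge\lambda(\cF)$.
\end{lem}

From now on, we fix integers $k\ge2$ and $1\le r\le k$, and put $\varepsilon=\frac1{2k}$. A set $F\subseteq V$ is \textit{low} if $|V\setminus F|\ge8k^4$. For a colored family $\cF\subseteq2^V$ and disjoint sets $F,T\subseteq V$, define the \textit{palette}
\[
\pal_\cF(F,T)=\{c(G):G\in\cF,\ T\subseteq G\subseteq F\cup T\}.
\]
It can only grow when $F$ or $\cF$ is enlarged.

Given a colored family $\cB$, a positive integer $s$ and a maximal chain, we define the \textit{$s$-marked} sets as follows. The first member of $\cB$ on the chain is marked. If $F$ is marked, then the next marked set is the first $F'\in\cB$ on the chain such that the members $G\in\cB$ of the chain with $F\subsetneq G\subseteq F'$ have $s$ different colors. Whether a set is marked depends only on the part of the chain up to that set. For $s=1$, all members of $\cB$ on the chain are marked.

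\begin{lem}\label{marked}
Let $\cB\subseteq2^V$ be a colored family of low sets whose sizes are congruent modulo $r$. Suppose that for every $F\in\cB$, at least an $\varepsilon$ proportion of the sets $T\in\binom{V\setminus F}{r}$ satisfy $|\pal_\cB(F,T)|<s$. Then the expected number of $s$-marked sets on a random chain is at most $16k^2s$.
\end{lem}

\begin{proof}
Write $\pal=\pal_\cB$, and let $T$ be the set of the last $r$ elements of the random ordering. As the members of $\cB$ are low, those on the chain are disjoint from $T$. Call a marked set $F$ \textit{gaining} if $|\pal(F,T)|<s$, and either $F$ is the last marked set or the next marked set $F'$ satisfies $\pal(F',T)\supsetneq\pal(F,T)$. The values $|\pal(F,T)|$ of the gaining sets on a chain are distinct elements of $\{0,1,\dots,s-1\}$, so there are at most $s$ gaining sets. As $\varepsilon^2/4=1/(16k^2)$, it is enough to prove that every $F\in\cB$, conditioned on being marked, is gaining with probability at least $\varepsilon^2/4$.

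Fix the ordering of the first $|F|$ elements so that $F$ is on the chain and is marked. Let $T'$ be the set of the next $r$ elements. Then $(T,T')$ is a uniformly random pair of disjoint $r$-subsets of $V\setminus F$. Call an $r$-set $S\subseteq V\setminus F$ \textit{poor} if $|\pal(F,S)|<s$. Two independent uniformly random $r$-subsets of $V\setminus F$ are both poor with probability at least $\varepsilon^2$, and they intersect with probability at most $r^2/|V\setminus F|\le\varepsilon^2/2$. So $T$ and $T'$ are both poor with probability at least $\varepsilon^2/2$.

Let $F=W_0\subset W_1\subset\cdots$ be obtained by adding the elements of $V\setminus(F\cup T\cup T')$ to $F$ one at a time in their order. For $S\in\{T,T'\}$, let $\tau(S)$ be the least $i$ with $\pal(W_i,S)\supsetneq\pal(F,S)$, and let $\tau(S)=\infty$ if there is no such $i$. Exchanging the positions of $T$ and $T'$ in the ordering preserves the distribution and leaves the sets $W_i$ unchanged. Therefore, with probability at least $\varepsilon^2/4$, both $T$ and $T'$ are poor and $\tau(T)\le\tau(T')$.

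We claim that $F$ is gaining in this case. We may assume that there is a next marked set $F'$. The members $G\in\cB$ of the chain with $F\subsetneq G\subseteq F'$ have $s$ colors, and $T'$ is poor, so one of them satisfies $c(G)\notin\pal(F,T')$. By the congruence condition $|G|\ge|F|+r$, and $G$ is disjoint from $T$, so $G=W_i\cup T'$ for some $i$. Then $c(G)\in\pal(W_i,T')$, which gives $\tau(T)\le\tau(T')\le i$. As $W_i\subseteq F'$, we conclude that $\pal(F',T)\supseteq\pal(W_i,T)\supsetneq\pal(F,T)$.
\end{proof}

Let $\cF\subseteq2^V$ be a colored family. A low set $F\in\cF$ is \textit{$r$-deficient} if at least an $\varepsilon$ proportion of the sets $T\in\binom{V\setminus F}{r}$ satisfy both
\[
c(F)\notin\pal_\cF(F,T)\qquad\text{and}\qquad|\pal_\cF(F,T)|<k.
\]

\begin{lem}\label{deficient}
The $r$-deficient members of any colored family $\cF\subseteq2^V$ have Lubell-mass at most $384k^7$.
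\end{lem}

\begin{proof}
Let $\cB$ consist of the $r$-deficient sets whose size lies in a given residue class modulo $r$. As $r\le k$, it is enough to show that $\lambda(\cB)\le384k^6$.

Let $\cB_\gamma$ be the family of members of $\cB$ of color $\gamma$, and let $Y\subseteq V$. If $Y\subseteq F\in\cB_\gamma$ and $\gamma\notin\pal_\cF(F,T)$, then the palette of $(F\setminus Y,T)$ in $\cB_\gamma/Y$ is empty. So Lemma \ref{marked} applies to $\cB_\gamma/Y$ with $s=1$, and
\begin{equation}\label{onecolor}
\lambda(\cB_\gamma/Y)\le16k^2\qquad\text{for all }\gamma\text{ and }Y.
\end{equation}

Lemma \ref{marked} also applies to $\cB$ itself with $s=k$, so a random chain has on average at most $16k^3$ sets that are $k$-marked. To each $k$-marked set $F$ we assign a \textit{block}. It consists of the members of $\cB$ on the chain that come after $F$, up to and including the next marked set, or up to the end of the chain if $F$ is the last marked set. A block has at most $k$ colors. The \textit{leaders} are the first member of $\cB$ on the chain and the first set of each color in each block. Their number is at most $k+1$ times the number of marked sets.

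Every member of $\cB$ on the chain contains a leader of its own color. Whether a set is a leader depends only on the part of the chain up to that set, so by (\ref{onecolor}) each leader accounts on average for at most $16k^2$ members of $\cB$. Hence $\lambda(\cB)\le16k^2\cdot(k+1)\cdot16k^3\le384k^6$, where we used $k\ge2$.
\end{proof}

We will also need to know that a property of most $k$-tuples survives when the ground set shrinks. By a $k$-tuple from $W$ we mean a sequence of $k$ distinct elements of $W$.

\begin{lem}\label{drift}
Let $|V|\ge k$, and let $H$ be a set of $k$-tuples from $V$. For $W\subseteq V$ with $|W|\ge k$, let $\rho(W)$ be the proportion of the $k$-tuples from $W$ that belong to $H$. Then the low sets $F\subseteq V$ with $\rho(V\setminus F)>\rho(V)+\varepsilon$ have Lubell-mass at most $8k^4$.
\end{lem}

\begin{proof}
Let $W$ be a uniformly random $w$-subset of $V$ with $w\ge k$. The mean of $\rho(W)$ is $\rho(V)$, and replacing one element of $W$ by another changes $\rho(W)$ by at most $k/w$. So if the elements of $W$ are revealed one by one, then the conditional expectations of $\rho(W)$ form a martingale with $w$ increments, each at most $k/w$ in absolute value. By Azuma's inequality \cite[Chapter 7]{AS}, the probability of $\rho(W)>\rho(V)+\varepsilon$ is at most $\exp(-\varepsilon^2w/(2k^2))=\exp(-w/(8k^4))$. The sum of these bounds over all $w\ge1$ is at most $8k^4$.
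\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The case $k=1$ is trivial, so let $k\ge2$, and put $K=400k^7$. Let $\cF\subseteq2^{[n]}$ satisfy $\lambda(\cF)>(k-1)\lambda^*(P)+kK$, and suppose it is colored without a monochromatic copy of $P$. Note that $n+1\ge\lambda(\cF)$, so $n\ge k$. Fix a linear extension $q_1,\dots,q_k$ of $Q$, and define $T_j(x)$ as in Lemma \ref{blowup}.

We construct sets $\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_k$, each with at least $k$ elements in its complement, and distinct colors $\gamma_1,\dots,\gamma_k$. Write
\[
\cF_i=\{F\in\cF:Y_i\subseteq F,\ c(F)\notin\{\gamma_1,\dots,\gamma_i\}\}.
\]
Call a $k$-tuple $x$ from $[n]\setminus Y_i$ \textit{$i$-good} if for every $j\le i$, the members of $\cF$ in the interval $[Y_{j-1}\cup T_j(x),Y_j\cup T_j(x)]$ include a set of color $\gamma_j$ or sets of $k$ different colors. We maintain two properties:
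\begin{enumerate}
\item[(a)] $\lambda(\cF_i/Y_i)\ge\lambda(\cF)-i(\lambda^*(P)+K)$;
\item[(b)] the proportion of the $k$-tuples from $[n]\setminus Y_i$ that are not $i$-good is at most $i/k$, and the inequality is strict for $i\ge1$.
\end{enumerate}
Both hold for $i=0$. Suppose they hold for $i-1$, where $i\le k$. Let $V=[n]\setminus Y_{i-1}$ and $\cG=\cF_{i-1}/Y_{i-1}$. Let $r$ be the number of elements $q\leqslant q_i$ of $Q$, and let $H$ be the set of $k$-tuples from $V$ that are not $(i-1)$-good.

Delete from $\cG$ the sets that are not low, the $r$-deficient sets of $\cG$, and the sets described in Lemma \ref{drift}. The first kind lie in at most $8k^4$ layers, so by Lemmas \ref{deficient} and \ref{drift} we delete a Lubell-mass of at most $8k^4+384k^7+8k^4\le K$. By (a), the remaining family $\cG'$ satisfies
\[
\lambda(\cG')\ge\lambda(\cG)-K\ge\lambda(\cF)-(k-1)\lambda^*(P)-kK>0.
\]
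Lemma \ref{first} gives $Y\in\cG'$ with $\lambda(\cG'/Y)\ge\lambda(\cG)-K$. We put $Y_i=Y_{i-1}\cup Y$ and $\gamma_i=c(Y_i)$. As $Y_i\in\cF_{i-1}$, this color differs from $\gamma_1,\dots,\gamma_{i-1}$, and as $Y$ is low, $|[n]\setminus Y_i|\ge k$.

The sets of color $\gamma_i$ in $\cG'/Y$ form a $P$-free family, so their Lubell-mass is at most $\lambda^*(P)$. All other members of $\cG'/Y$ belong to $\cF_i/Y_i$. This proves (a).

To prove (b), let $x$ be a uniformly random $k$-tuple from $[n]\setminus Y_i=V\setminus Y$. Since $Y$ was not deleted, $x$ fails to be $(i-1)$-good with probability at most $(i-1)/k+\varepsilon$. The set $T_i(x)$ is a uniformly random $r$-subset of $V\setminus Y$, and $Y$ is low but not $r$-deficient. So with probability greater than $1-\varepsilon$, the palette $\pal_\cG(Y,T_i(x))$ contains $\gamma_i$ or has size at least $k$. Every color of this palette occurs on a member of $\cF$ in $[Y_{i-1}\cup T_i(x),Y_i\cup T_i(x)]$. Hence $x$ fails to be $i$-good with probability less than $(i-1)/k+2\varepsilon=i/k$, as required.

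By (b) for $i=k$, there is a $k$-good tuple, and Lemma \ref{blowup} yields a rainbow copy of $Q$. For the bound on $\RR(P,Q)$, take $n=\lfloor(k-1)\lambda^*(P)+400k^8\rfloor$ and $\cF=2^{[n]}$, which has Lubell-mass $n+1$.
\end{proof}

\section{Concluding remarks}

For uniformly induced Lubell-bounded $P$, we have $\RA^*_{|Q|-1}(P)=e^*(P)(|Q|-1)$. So Theorem \ref{lower} shows that allowing arbitrarily many colors can raise the Ramsey number by $(1-o(1))|Q|$. For weak copies and uniformly Lubell-bounded $P$, there is no increase at all \cite{CGL}. The reason for the difference is that a rainbow chain of size $|Q|$ is a weak copy of $Q$, whereas a strong copy may have to skip many layers.

\medskip

The lower bound of Theorem \ref{lower} holds for every $P$ with $e^*(P)\ge1$, but we have matched it asymptotically only for chains. We did not try to optimize the error term of Theorem \ref{general}, and Theorem \ref{chains} suggests a much smaller one.

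\begin{prob}
Does $\RR(P,Q)\le e^*(P)(|Q|-1)+|Q|$ hold for every uniformly induced Lubell-bounded poset $P$ and every poset $Q$?
\end{prob}

Finally, our counterexamples to (\ref{formula}) have more than $6e^*(P)$ elements. One may therefore reverse the quantifiers in Problem \ref{question}. Theorem \ref{general} answers the resulting question only up to an additive constant depending on $Q$.

\begin{prob}
Is it true that for every poset $Q$, equality (\ref{formula}) holds for all uniformly induced Lubell-bounded posets $P$ with $e^*(P)$ large enough?
\end{prob}

\end{document}
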